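\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oP}{o_{\Pv}(1)}

\begin{document}
\title[Fluctuations of weighted distances]{Fluctuations of weighted distances in scale-free configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-passage percolation with i.i.d.\ non-negative edge weights on the configuration model with power-law exponent $\tau\in(2,3)$. Adriaans and Komj\'athy found the first order of the weighted distance between two uniform vertices. They asked when the fluctuations of this distance and of the hopcount are tight, and whether they converge. We show that for every weight distribution the distance is tight around an explicit centering, which is the known main term plus an entropy correction that may diverge. If the support of the weights reaches zero, the centered distance converges in distribution. Otherwise, under the natural degree cutoff, we identify its subsequential limits and show that no centering makes it converge. For non-explosive weights, the hopcount is tight around the typical graph distance if and only if the weights are bounded away from zero, and even its law of large numbers can fail. All results also hold for the erased configuration model.
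\end{abstract}
\maketitle

\section{Introduction}
The time that a message needs to cross a network depends both on the connections and on the delays along them. First-passage percolation \cite{HW} models the delays by i.i.d.\ edge weights. Its two basic quantities are the weighted distance, which is the least total weight of a path between two vertices, and the hopcount, which is the number of edges of an optimal path. On configuration models whose degrees have finite variance, both are of order $\log n$ and their fluctuations are well understood \cite{BHH17}.

When the degrees follow a power law with exponent $\tau\in(2,3)$, graph distances are tight around $2\log\log n/|\log(\tau-2)|$ \cite{HHZ,HK}, and weighted distances depend strongly on the weight distribution near the bottom of its support. Baroni, van der Hofstad and Komj\'athy \cite{BHK17} proved that the weighted distance converges in distribution when the weights are \emph{explosive}, meaning that the local branching process has infinitely many births in finite time. In \cite{BHK19} they proved tightness around the graph distance for weights $1+X$ with $X$ explosive. Adriaans and Komj\'athy \cite{AK} treated all non-explosive weights and obtained a law of large numbers for the weighted distance, together with a lower bound on the hopcount. They left tightness and convergence of the fluctuations open \cite[Problem 2.10]{AK}. Jorritsma and Komj\'athy \cite{JK20,JK22} then proved tightness in preferential attachment models under a summability condition on the weights, and pointed out that their method gives the same for the configuration model.

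In this paper we determine the fluctuations without any condition on the weights. The main term of \cite{AK} turns out not to be the correct centering in general. A path that uses a very cheap edge has fewer neighbors to choose from, so it reaches high degrees more slowly. Balancing these two effects is an optimal coding problem, and its value adds an entropy to the main term.

\emph{Structure.} Section \ref{s:results} contains the model, the results and an outline of the proofs. Section \ref{s:bp} analyzes the branching process, and Section \ref{s:explore} relates it to the graph. The theorems are proved in Section \ref{s:proof}.

\emph{Notation.} We write whp for `with probability tending to one', and $\oP$ for a term that tends to zero in probability. A sequence $(X_n)$ is tight if $\lim_{M\to\infty}\limsup_n\Pv(|X_n|>M)=0$. We put $F^{(-1)}(p)=\inf\{x:F(x)\ge p\}$ and $0\log(\cdot)=0$. The constant $C$ may change from line to line and may depend on the distributions of the degrees and weights.

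\section{Model \& Results}\label{s:results}
\subsection{The model}
Give vertex $w\in[n]$ a number $d_w$ of half-edges, where $\ell_n=\sum_wd_w$ is even, and match the half-edges uniformly at random. Each edge $e$ of the resulting multigraph receives an independent copy $L_e$ of a $[0,\infty)$-valued random variable $L$ with distribution function $F_L$. Let $D_n$ be the degree of a uniform vertex, and let $B_n+1$ be the degree of the vertex that carries a uniform half-edge. The next two assumptions are those of \cite{AK}, and they are in force throughout.

\begin{assumption}[Power-law degrees]\label{a:tail}
All degrees are at least $2$. For some $\tau\in(2,3)$, $\gamma\in(0,1)$, $\alpha\in(1/2,1/(\tau-1)]$ and all large $n$,
\begin{equation}\label{e:tail}
|\log\Pv(D_n>x)+(\tau-1)\log x|\le C(\log x)^\gamma,\qquad 1\le x<n^\alpha.
\end{equation}
\end{assumption}

\begin{assumption}[Convergence of the degrees]\label{a:tv}
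For some $\kappa>0$, the laws of $D_n$ and $B_n$ are within total variation distance $n^{-\kappa}$ of those of fixed random variables $D$ and $B$.
\end{assumption}

One theorem also needs the largest degrees to be of the size found in an i.i.d.\ sample.

\begin{assumption}[Natural cutoff]\label{a:cut}
The bound \eqref{e:tail} holds for every $\alpha<1/(\tau-1)$, and $\sum_wd_w^{\tau-1}\le n^{1+o(1)}$.
\end{assumption}

We use the abbreviations
\[
\beta=\tau-2,\qquad \La=1/\beta,\qquad \lambda=\log\La,\qquad K_n=\lfloor\log_\La\log n\rfloor,\qquad \phi_n=\log_\La\log n-K_n.
\]
Since $1/\Ev[D_n]=\Ev[1/(B_n+1)]$, the ratio $\ell_n/n$ has a finite positive limit, and $B+1$ is the size-biased version of $D$. The variable $D$ satisfies \eqref{e:tail} for all $x\ge1$. Hence $B\ge1$, and summing over $x$ gives
\begin{equation}\label{e:B}
|\log\Pv(B\ge \e^x)+\beta x|\le C_Bx^\gamma,\qquad x\ge1.
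\end{equation}

Let $u,v$ be independent uniform vertices. We write $d_L(u,v)$ for the least total weight of a path from $u$ to $v$, and $d_H(u,v)$ for the number of edges of a self-avoiding path that attains it. Our results hold however ties are broken. The weights enter the results through
\[
g_k=F_L^{(-1)}\big(\e^{-\La^k}\big),\qquad \Delta_k=g_{k-1}-g_k,\qquad b=\lim_{k\to\infty}g_k=\inf\operatorname{supp}L.
\]
Every non-increasing non-negative sequence $(g_k)_{k\ge0}$ arises from some $L$. Non-explosive weights are those with $\sum_kg_k=\infty$, and for them \cite{AK} shows that $d_L(u,v)/(2\sum_{k=1}^{K_n}g_k)\to1$ in probability. Our centering is
\begin{equation}\label{e:A}
A_m=\sum_{k=1}^m\Big(g_k+\Delta_k\log_\La\frac1{\Delta_k}\Big).
\end{equation}

To describe the limits, let $\cT$ be the branching process tree in which the root has $D$ children and every other vertex $w$ has an independent number $B_w$ of children, distributed as $B$. Its edges carry i.i.d.\ copies of $L$. We call the number of children the \emph{forward degree}. For real $t$, a non-root vertex is \emph{$t$-large} if $B_w\ge\exp(\La^t)$, and $T_t$ is the weighted distance from the root to the nearest $t$-large vertex. Put
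\[
\Psi(\sigma)=\liminf_{m\to\infty}\,(T_{m+\sigma}-A_m),\qquad\sigma\in\R,
\]
where $m$ runs through the integers. Superscripts $(1),(2)$ refer to two independent copies of $\cT$.

\begin{theorem}[Weighted distances]\label{t:main}
For every weight distribution, $d_L(u,v)-2A_{K_n}$ is tight. If $b=0$, then $T_m-A_m$ converges almost surely to a finite random variable $Y$, and
\[
d_L(u,v)-2A_{K_n}\ \overset{d}{\longrightarrow}\ Y^{(1)}+Y^{(2)}.
\]
\end{theorem}

The terms $\Delta_k\log(1/\Delta_k)$ are eventually non-negative, so the following is immediate.

\begin{corollary}[Tightness around the main term]\label{c:entropy}
The sequence $d_L(u,v)-2\sum_{k=1}^{K_n}g_k$ is tight if and only if
\begin{equation}\label{e:entropy}
\sum_{k\ge1}\Delta_k\log(1/\Delta_k)<\infty.
\end{equation}
If \eqref{e:entropy} fails, the sequence tends to $+\infty$ in probability. If \eqref{e:entropy} holds and $b=0$, it converges in distribution.
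\end{corollary}

Call a pair $(\sigma_1,\sigma_2)$ \emph{$\phi$-admissible} if $\La^{\sigma_1}+\La^{\sigma_2}>\La^\phi$ and $|\sigma_1-\sigma_2|<1$, and define
\begin{equation}\label{e:Y}
Y_\phi=b+\inf\big\{\Psi^{(1)}(\sigma_1)+\Psi^{(2)}(\sigma_2):(\sigma_1,\sigma_2)\text{ is $\phi$-admissible}\big\}.
\end{equation}

\begin{theorem}[Weights bounded away from zero]\label{t:periodic}
Let $b>0$ and let Assumption \ref{a:cut} hold.
\begin{enumerate}
\item[(i)] Each $Y_\phi$ is almost surely finite. For all but countably many $\phi\in[0,1]$, the sequence $d_L(u,v)-2A_{K_n}$ converges in distribution to $Y_\phi$ along every subsequence on which $\phi_n\to\phi$.
\item[(ii)] There is no deterministic sequence $(a_n)$ for which $d_L(u,v)-a_n$ converges in distribution to a finite random variable.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hopcount]\label{t:hop}\leavevmode
\begin{enumerate}
\item[(i)] If $b>0$, then $d_H(u,v)-2K_n$ is tight.
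\item[(ii)] If $b=0$ and $\sum_kg_k=\infty$, then $d_H(u,v)-2K_n\to\infty$ in probability.
\item[(iii)] If $b=0$, all $g_k$ are positive and $\inf_kg_{k+1}/g_k>0$, then whp
\[
C^{-1}\log(1/g_{K_n})\le d_H(u,v)-2K_n\le C\log(1/g_{K_n}).
\]
In particular, $d_H(u,v)/(2K_n)\to1$ in probability if and only if $\log(1/g_k)=o(k)$.
\end{enumerate}
\end{theorem}

In the erased configuration model, loops are deleted and one edge is retained from each set of parallel edges, chosen uniformly and independently of the weights. We write $d_L^e$ for its weighted distance.

\begin{theorem}[Erased configuration model]\label{t:erased}
Theorems \ref{t:main}, \ref{t:periodic} and \ref{t:hop} and Corollary \ref{c:entropy} hold in the erased model, with the same limits.
\end{theorem}

\subsection{Discussion and open problems}
\emph{The entropy correction.} In our notation, the tightness condition of Jorritsma and Komj\'athy \cite{JK20} is
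\begin{equation}\label{e:JK}
\sum_{k\ge1}(g_k-b)/k<\infty.
\end{equation}
Summing the inequality $\Delta_k\log(1/\Delta_k)\le2\Delta_k\log k+k^{-2}$ gives
\[
\sum_{k=1}^m\Delta_k\log(1/\Delta_k)\le2\sum_{k=1}^m(g_k-b)/k+C.
\]
So \eqref{e:JK} implies \eqref{e:entropy}. The same bound shows that Theorem \ref{t:main} contains the law of large numbers of \cite{AK} and the convergence of $d_L(u,v)$ for explosive weights \cite{BHK17}. Condition \eqref{e:JK} is not necessary for tightness: take $\Delta_k=j^{-2}$ if $k=2^j$ with $j\ge1$, and $\Delta_k=0$ otherwise.

For preferential attachment, \cite{JK20} expressed the belief that \eqref{e:JK} is merely technical. In the configuration model it cannot simply be dropped. Take their example $F_L(x)=\exp\{-\exp\{\e^{1/x}\}\}$ for small $x$. Then $g_k=1/\log(\lambda k)$ for large $k$, and Theorem \ref{t:main} gives
\[
d_L(u,v)=2\sum_{k=1}^{K_n}g_k+\Big(\frac2\lambda+\oP\Big)\log\log K_n.
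\]

\emph{Oscillations.} For $L\equiv1$, subsequential limits as in Theorem \ref{t:periodic}(i) go back to van der Hofstad, Hooghiemstra and Znamenski \cite{HHZ}. Even in that case the limits depend on the largest degrees \cite{HK}, so a hypothesis such as Assumption \ref{a:cut} is needed. Part (ii) shows that random weights never remove the oscillation. Under our assumptions, this gives a negative answer to the question on weak convergence for weights $1+X$ in \cite{BHK19}.

\emph{The hopcount.} Theorem \ref{t:hop}(i) was known when $L-b$ is explosive \cite{BHK19}. For non-explosive weights, parts (i) and (ii) show that $d_H(u,v)-2\log_\La\log n$ is tight if and only if $b>0$. It never converges in distribution, since $d_H$ is an integer and the fractional parts of $2\log_\La\log n$ have every point of $[0,1]$ as a limit point.

The upper bound matching the hopcount lower bound of \cite{AK} holds, for instance, whenever $g_{k+1}/g_k\to1$. It is false in general. Let $(g_k)$ alternate between constant stretches that each contribute at least $1$ to $\sum g_k$, and stretches $[k,2k]$ on which it halves at every step. These weights are non-explosive. By part (iii), there is $\ve>0$ such that $d_H(u,v)\ge(2+\ve)K_n$ whp along a subsequence.

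When $b=0$, our results give only the order of the excess hopcount, and only under the ratio condition in (iii).

\begin{problem}
Let $b=0$. Find a centering around which the hopcount is tight, for instance when $g_k=k^{-\theta}$ with $0<\theta\le1$. Determine the order of $d_H(u,v)-2K_n$ when $\inf_kg_{k+1}/g_k=0$.
\end{problem}

\subsection{Overview of the proof}
We write the weights as $L_e=G(E_e)$, where $G(x)=F_L^{(-1)}(\e^{-x})$ and the \emph{marks} $E_e$ are i.i.d.\ standard exponentials. The function $G$ is non-increasing and $G(\La^k)=g_k$, so a large mark means a cheap edge.

\subsubsection{Lower bound}
A supermartingale shows that the marks $E_1,E_2,\ldots$ along a path from the root of $\cT$ satisfy $\sum_i\beta^iE_i\le2\xi$, with one finite random variable $\xi$ for all paths. If a path first sees a mark above $\La^{j-1}$ at step $\nu_j$, it follows that the delays $\nu_j-j$ satisfy an inequality of Kraft type. Each unit of the $j$th delay costs $\Delta_j$. The proof of Shannon's source coding bound \cite[Chapter 5]{CT} then produces the entropy in \eqref{e:A}. This argument replaces the sum of the minimal weights in each generation, which is the lower bound used in \cite{ADGO,AK}. The doubly exponential growth that underlies it is due to Davies \cite{D}.

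\subsubsection{Upper bound}
As in \cite{RN,ADGO,BHK19,AK,JK20}, we construct a path through vertices of increasing degree. The new point is the choice of the marks, whose delays we take to be the Shannon code lengths. The construction can be restarted at any large vertex, with an error that vanishes as the degree grows. So $T_m-A_m$ is nearly decreasing when $b=0$, and it converges because it is bounded below. For the hopcount, we show that an optimal path must spend a fixed fraction of its remaining allowance for $\sum\beta^iE_i$ whenever $g_k$ halves, and that this forces additional edges.

\section{Weighted distances in the branching process}\label{s:bp}
\subsection{An optimal coding problem}
Put $\rho_r=g_r-b=\sum_{k>r}\Delta_k$. For integers $0\le r\le m$ let
\[
A(r,m)=\sum_{k=r+1}^m\Big(g_k+\Delta_k\log_\La\frac{\rho_r}{\Delta_k}\Big)=A_m-A_r+(g_r-g_m)\log_\La\rho_r,
\]
and let $A(r,m)=0$ for $m<r$. The summands are non-negative. Moreover,
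\begin{equation}\label{e:Afacts}
\begin{gathered}
A_{m+1}-A_m\to b,\qquad \sup_{m\ge r}|A(r,m)-A_m+A_r|\to0\ \text{ as }r\to\infty,\\
A(r,m)\le A(r+1,m)+Cg_r.
\end{gathered}
\end{equation}
The last bound follows by applying $z\log(\rho_r/z)\le\rho_r$ to $z=\Delta_{r+1}$ and to $z=\rho_{r+1}$. We fix $C_1=2\La/(1-\beta)$.

\begin{lemma}[Cheapest sequence of marks]\label{l:code}\leavevmode
\begin{enumerate}
\item[(i)] Let $E_{r+1},\ldots,E_m>0$ satisfy $\sum_{i=r+1}^m\beta^iE_i\le1$. For $r<j\le m$, let $\nu_j$ be the first $i$ with $E_i>\La^{j-1}$, and let $\nu_j=m+1$ if there is none. Then $\sum_j\beta^{\nu_j-j}\le C_1$. For every set of integers $J\subseteq(r,m]$ and every $\mu\ge1$,
\begin{equation}\label{e:code}
\sum_{i=r+1}^mG(E_i)\ge A(r,m)-\frac{C_1\rho_r}\lambda+\log_\La\mu\sum_{j\in J}\Delta_j-\frac{\mu\rho_r}\lambda\sum_{j\in J}\beta^{\nu_j-j}.
\end{equation}
In particular, the left-hand side is at least $A(r,m)-C\rho_r$.
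\item[(ii)] For every $r$ there are positive numbers $(e_i)_{i>r}$ with $\sum_{i>r}\beta^ie_i\le C_1$ such that $\sum_{i=r+1}^mG(e_i)\le A(r,m)+\rho_r$ for all $m\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $j$ ranges over $(r,m]$ unless stated otherwise. We use the identity
\begin{equation}\label{e:id}
\sum_{k=r+1}^mg_k=(m-r)g_m+\sum_j\Delta_j(j-1-r).
\end{equation}

(i) The indices $j$ with $\nu_j=i\le m$ satisfy $\La^j<\La E_i$, so together they contribute at most $\La\beta^iE_i/(1-\beta)$ to $\sum_j\beta^{\nu_j-j}$. Those with $\nu_j=m+1$ contribute at most $\beta/(1-\beta)$. This proves the first claim.

Since $E_i\le\La^m$ and $G$ is non-increasing,
\[
G(E_i)\ge g_m+\sum_j\Delta_j\ind\{E_i\le\La^{j-1}\}\ge g_m+\sum_j\Delta_j\ind\{i<\nu_j\}.
\]
Summing over $i$ and using \eqref{e:id} yields
\[
\sum_{i=r+1}^mG(E_i)\ge\sum_{k=r+1}^mg_k+\sum_j\Delta_j(\nu_j-j).
\]
If $\rho_r=0$ we are done. Otherwise we use $\log z\le z$ in the form
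\[
\Delta y\ge\Delta\log_\La(\rho/\Delta)-\rho\beta^y/\lambda\qquad(\Delta\ge0,\ \rho>0,\ y\in\R).
\]
Take $\Delta=\Delta_j$ and $y=\nu_j-j$, with $\rho=\mu\rho_r$ for $j\in J$ and $\rho=\rho_r$ for the other $j$. This gives \eqref{e:code}.

(ii) For $j>r$ let $n_j=\lceil\log_\La(\rho_r/\Delta_j)\rceil\ge0$, with $n_j=\infty$ if $\Delta_j=0$. Define
\[
e_i=\La^r+\sum_{j>r:\ j+n_j\le i}\La^j.
\]
As $\sum_{j>r}\beta^{n_j}\le1$, we have $\sum_{i>r}\beta^ie_i\le(\beta+1)/(1-\beta)\le C_1$. Let $l$ be the largest $j\in(r,m]$ with $j+n_j\le i$, or $l=r$ if there is none. Then
\[
G(e_i)\le g_l\le g_m+\sum_j\Delta_j\ind\{i<j+n_j\}.
\]
By \eqref{e:id}, the sum over $r<i\le m$ is at most $\sum_{k=r+1}^mg_k+\sum_{j:\Delta_j>0}\Delta_jn_j\le A(r,m)+\rho_r$.
\end{proof}

\subsection{Marks along paths}
Consider $N\ge1$ marked edges, each leading to an independent marked branching process with offspring $B$. The endpoints of these edges form generation $1$. Let $Z_0=N$, and let $Z_k$ be the total forward degree of generation $k$. Define
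\begin{equation}\label{e:xi}
\xi=\max\Big\{\sup_{k\ge0}\beta^k\log Z_k,\ \ \frac12\sup\sum_{i}\beta^iE_i\Big\}.
\end{equation}
The second supremum is over all descending paths that start with one of the $N$ edges, and $E_1,E_2,\ldots$ are the marks along the path.

\begin{lemma}[A bound for all paths]\label{l:budget}
For every $\ve\in(0,1)$ there is $C_\ve$ such that $\Pv(\xi>z)\le C_\ve N\e^{-(1-\ve)z}$ for all $N$ and $z$.
\end{lemma}

\begin{proof}
Fix an integer $a\ge1/\ve$. Put $\theta_i=\beta(1-(i+a)^{-2})$, $\Theta_0=1$ and $\Theta_k=\theta_1\cdots\theta_k$. Since $\prod_{i\ge1}(1-(i+a)^{-2})=a/(a+1)$, we have $(1-\ve)\beta^k\le\Theta_k\le\beta^k$. Let $\chi_i=2\Ev[B^{\theta_i}]$. By \eqref{e:B},
\[
\chi_i\le C\sum_{l\ge0}\exp\{-(\beta-\theta_i)l+C_Bl^\gamma\}\le\exp\{C(i+a)^C\}.
\]
Hence $C_\ve=\prod_{i\ge1}\chi_i^{\Theta_{i-1}}$ is finite. Let $X_0=N$ and
\[
X_k=\sum_{w\text{ in generation }k}B_w\exp\Big\{\frac1{2\Theta_k}\sum_{i=1}^k\Theta_{i-1}E_i(w)\Big\},
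\]
where $E_i(w)$ are the marks on the path to $w$. Let $\mathcal F_k$ contain these marks and the forward degrees up to generation $k$. Subadditivity of $x\mapsto x^{\theta_k}$ and $\Ev[\e^{E/2}]=2$ give
\[
\Ev[X_k^{\theta_k}\mid\mathcal F_{k-1}]\le\chi_kX_{k-1}.
\]
By Jensen's inequality for $x\mapsto x^{\Theta_{k-1}}$, the process $X_k^{\Theta_k}/\prod_{i\le k}\chi_i^{\Theta_{i-1}}$ is a non-negative supermartingale started from $N$. As $B\ge1$, we also have $\sup_kX_k^{\Theta_k}\ge\e^{(1-\ve)\xi}$. The maximal inequality completes the proof.
\end{proof}

\begin{lemma}[A cheap path from a large vertex]\label{l:greedy}
Fix $\sigma\in\R$ and $\ve>0$. There is an integer $s\ge1$ such that the following holds for all large $r$. Condition on the forward degree of an $(r+\sigma)$-large vertex $w$ whose subtree is otherwise unexplored. With probability at least $1-\e^{-r}$, for every $m\ge r$ this subtree contains an $(m+\sigma-\ve)$-large vertex whose weighted distance from $w$ is at most
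\[
A(r-s,m-s)+\rho_{r-s}.
\]
This bound equals $A_m-A_r+o(1)$ as $r\to\infty$, uniformly in $m\ge r$.
\end{lemma}

\begin{proof}
Take $(e_i)_{i>r-s}$ from Lemma \ref{l:code}(ii) and write $f_l=e_{r-s+l}$. Let $x_0=x=\La^{r+\sigma}$ and
\[
x_l=\La\big(x_{l-1}-f_l-(C_B+1)(\La^lx)^\gamma\big),\qquad l\ge1.
\]
Since $\sum_l\beta^{l-1}f_l\le C_1\La^{1-s-\sigma}x$ and $\gamma<1$,
\[
x\ge\beta^lx_l\ge x\big(1-C_1\La^{1-s-\sigma}-Cx^{\gamma-1}\big)\ge\beta^\ve x,
\]
provided that first $s$ and then $r$ are large.

Consider a vertex with at least $\e^{x_{l-1}}$ children. Each child independently has an edge with mark at least $f_l$ and forward degree at least $\e^{x_l}$ with probability at least $\exp\{-f_l-\beta x_l-C_Bx_l^\gamma\}$. So the probability that there is no such child is at most $\exp\{-\exp\{(\La^lx)^\gamma\}\}$. Starting from $w$, move at each step to the first such child. The failure probabilities sum to less than $\e^{-r}$. After $m-r$ steps we are at an $(m+\sigma-\ve)$-large vertex, and Lemma \ref{l:code}(ii) bounds the weight of the path. The last assertion follows from \eqref{e:Afacts}.
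\end{proof}

\subsection{The time to reach a large vertex}
We explore $\cT$ by Dijkstra's algorithm. \emph{Opening} a vertex discovers its children and the marks of the edges to them. We first open the root. We then repeatedly select and open the discovered unopened vertex that is closest to the root, breaking ties by order of discovery.

The selection does not use the forward degrees of unopened vertices. The forward degrees of the selected vertices are therefore i.i.d.\ copies of $B$, and a $t$-large vertex is selected after finitely many steps. Let $w_t$ be the first one, so that $w_t$ is at distance $T_t$. Let $\cO_t$ be the set of vertices opened before $w_t$, and let $\partial_t$ be the set of their children that are not in $\cO_t$. Vertices in $\cO_t$ are at distance at most $T_t$, and all others are at distance at least $T_t$.

\begin{lemma}[Properties of the exploration]\label{l:dijkstra}
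Almost surely, the total forward degree $N_t$ of $\cO_t$ satisfies
\begin{equation}\label{e:Nt}
N_t\le\exp\{(1+o(1))\La^t\}\qquad\text{as }t\to\infty.
\end{equation}
Moreover, there is an integer $c\ge1$ such that almost surely, for all large integers $r$:
\begin{enumerate}
\item[(a)] every edge with an endpoint in $\cO_r$ has mark at most $\La^{r+c}$;
\item[(b)] for each $k\ge0$, the vertices $k$ generations below $\partial_r$ have total forward degree at most $\exp(\La^{r+c+k})$;
\item[(c)] the marks along every descending path from $\partial_r$ satisfy $\sum_{i\ge1}\beta^iE_i\le\La^{r+c}$;
\item[(d)] $T_m\le T_r+A(r,m)+Cg_{r-c}$ for all $m\ge r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\exp(\La^t)$. Wald's identity and \eqref{e:B} give
\[
\Ev[N_t-D]=\Ev[B\ind\{B<z\}]/\Pv(B\ge z)\le z\exp\{C(\log z)^\gamma\}.
\]
Markov's inequality, the Borel--Cantelli lemma along $t\in\ve\mathbb N$ for arbitrarily small $\ve$, and monotonicity in $t$ now give \eqref{e:Nt}.

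List the edges in order of discovery, each with its mark and the forward degree of its lower endpoint. These pairs are i.i.d. By Borel--Cantelli, for all large $N$ the first $N$ marks are at most $2\log N$, and the first $N$ forward degrees sum to at most $N^{2\La+1}$. Together with \eqref{e:Nt}, this proves (a) and shows that $\partial_r$ has total forward degree at most $\exp(C\La^r)$ for large $r$.

Given $\cO_r$, $\partial_r$ and their forward degrees, the forest below $\partial_r$ is of the kind considered in Lemma \ref{l:budget}. That lemma and Borel--Cantelli show that its variable $\xi$ is at most $C\La^r$ for all large $r$. This gives (b) and (c).

Finally, apply Lemma \ref{l:greedy} to $w_r$ with $\sigma=0$, $\ve=1$ and $m+1$ in place of $m$. For all large $r$ we get $T_m\le T_r+A(r-s,m)+\rho_{r-s}$, and (d) follows from \eqref{e:Afacts}.
\end{proof}

From now on, $c$ is the constant of this lemma, and $\xi$ is the variable \eqref{e:xi} for the $D$ edges at the root of $\cT$. Note that $0<\xi<\infty$ almost surely.

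\begin{proposition}[Limit in the branching process]\label{p:tree}
Almost surely, $\Psi$ is finite and non-decreasing, $\Psi(\sigma+1)=\Psi(\sigma)+b$, and
\begin{equation}\label{e:limsup}
\limsup_{m\to\infty}(T_{m+\sigma'}-A_m)\le\Psi(\sigma)\qquad\text{for all }\sigma'<\sigma.
\end{equation}
There is a deterministic sequence $\omega_r\to0$ such that, whenever $\La^r\ge2\xi$,
\begin{equation}\label{e:psilow}
\Psi(\sigma)\ge b\lceil\sigma-\log_\La\xi\rceil+br-A_r-\omega_r\qquad\text{for all }\sigma.
\end{equation}
If $b=0$, then $T_m-A_m$ converges almost surely to a finite limit.
\end{proposition}

\begin{proof}
Monotonicity is clear, and the shift relation follows from $A_{m+1}-A_m\to b$.

Let $j=\lceil\sigma-\log_\La\xi\rceil$. By \eqref{e:xi}, an $(m+\sigma)$-large vertex lies in generation at least $m+j$. If $\La^r\ge2\xi$, the marks on the path to it satisfy $\sum_i\beta^{r+i}E_i\le1$. Lemma \ref{l:code}(i), applied to the first $m+j$ edges, gives
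\[
T_{m+\sigma}\ge A(r,r+m+j)-C\rho_r.
\]
Subtracting $A_m$ and letting $m\to\infty$ proves \eqref{e:psilow} with $\omega_r=C\rho_r-\rho_r\log_\La\rho_r$. In particular $\Psi>-\infty$.

Next fix rational $\sigma$ and $\ve>0$, and apply Lemma \ref{l:greedy} to $w_{r+\sigma}$. By Borel--Cantelli, almost surely
\[
\sup_{m\ge r}(T_{m+\sigma-\ve}-A_m)\le T_{r+\sigma}-A_r+o(1)\qquad\text{as }r\to\infty.
\]
A single large $r$ shows that $\Psi<\infty$. Taking the limit inferior in $r$ gives \eqref{e:limsup} for rational arguments, and monotonicity extends it to all arguments. If $b=0$, then $\Psi$ is monotone and periodic, hence constant, and \eqref{e:limsup} gives the convergence.
\end{proof}

\section{Exploration around two vertices}\label{s:explore}
In the graph, opening a vertex means pairing its remaining half-edges and revealing the new marks and the degrees of the new neighbors. An \emph{exploration} starts with $u,v$ discovered and opens discovered vertices one at a time, each choice depending only on what has been revealed. Fix $0<\delta<\min\{\kappa,1/2\}$. The following coupling is standard, see \cite{BHH10,HK}.

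\begin{lemma}[Coupling to two trees]\label{l:couple}
Any exploration can be coupled with the same exploration of $\cT^{(1)},\cT^{(2)}$ so that whp they agree for as long as the discovered vertices have total degree at most $n^\delta$. Given the explorations, the rest of the trees is independent of the rest of the graph.
\end{lemma}

\begin{proof}
Whp $u\ne v$ and their degrees agree with two independent copies of $D$. Sample each partner uniformly from all $\ell_n$ half-edges, resampling if it is unavailable. The first sample belongs to a discovered vertex with probability at most $n^\delta/\ell_n$. The degree of its vertex minus one has the law of $B_n$, so it can be coupled to an independent copy of $B$ with error $n^{-\kappa}$. Use the same marks in both explorations. The total error is at most $n^\delta(n^\delta/\ell_n+n^{-\kappa})\to0$. Complete the trees using independent randomness.
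\end{proof}

In the next two lemmas we condition on an exploration that has discovered two disjoint trees of total degree at most $n^\delta$. The explored edges then have no parallel edges, so they survive erasure. The remaining half-edges are matched uniformly and the remaining marks are i.i.d.

\begin{lemma}[Connecting two large vertices]\label{l:connect}
Fix integers $k_1,k_2\ge1$, numbers $x_1,x_2>0$, and $y_1,y_2\in(0,\alpha)$ with $y_1+y_2>1$ and $y_i<\La^{k_i}x_i$. There is $\eta>0$ with the following property. If $p_1,p_2$ are distinct discovered vertices with at least $n^{x_1}$ and $n^{x_2}$ unpaired half-edges, then whp the erased graph contains a path of $k_1+k_2+1$ edges from $p_1$ to $p_2$ whose marks are all at least $\eta\log n$.
\end{lemma}

\begin{proof}
Choose $\beta'\in(\beta,1)$ so close to $\beta$ that the numbers $z_{i,l}=y_i(\beta')^{k_i-l}$ satisfy $z_{i,0}\le x_i$. For fixed $z\in(0,\alpha)$ there are $n^{1-(1+\beta)z-o(1)}$ vertices of degree at least $n^z$. At most $n^{\delta-z}$ of them are discovered, which is a vanishing fraction because $\beta z<1/2$. So for $1\le l\le k_i$ we can choose pairwise disjoint sets $\Gamma_{i,l}$, each consisting of $n^{1-(1+\beta)z_{i,l}-o(1)}$ undiscovered vertices of degree at least $n^{z_{i,l}}$. Put $\Gamma_{i,0}=\{p_i\}$. Take $\eta>0$ with
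\[
3\eta<\min\{1-(1+\beta)z_{i,l},\ z_{i,l-1}-\beta z_{i,l}\}\qquad\text{for all $i$ and }1\le l\le k_i,
\]
and split each $\Gamma_{i,l}$ with $l\ge1$ into $\lceil n^{3\eta}\rceil$ nearly equal groups. Each group has at least $n^{1-\beta z_{i,l}-3\eta-o(1)}$ half-edges.

Two disjoint sets of $m_1$ and $m_2$ unpaired half-edges are joined by no edge with probability at most $\exp\{-m_1m_2/(2\ell_n)\}$, as one sees by pairing the first set one half-edge at a time. By a union bound, whp every vertex of $\Gamma_{i,l-1}$ has a neighbor in every group of $\Gamma_{i,l}$, and every vertex of $\Gamma_{1,k_1}$ is adjacent to every vertex of $\Gamma_{2,k_2}$. Erasure preserves these adjacencies.

Now reveal the marks of the retained edges. Each is at least $\eta\log n$ with probability $n^{-\eta}$, independently. With $n^{3\eta}$ choices at each step, whp we can walk along such edges from $p_2$ to some $q_2\in\Gamma_{2,k_2}$, and from $p_1$ to some $q_1\in\Gamma_{1,k_1-1}$. The vertices $q_1,q_2$ have at least $n^{3\eta}$ common neighbors in $\Gamma_{1,k_1}$. For each of them, both marks are at least $\eta\log n$ with probability $n^{-2\eta}$, so whp one of them completes the path.
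\end{proof}

\begin{lemma}[Separating two sets]\label{l:separate}
Let Assumption \ref{a:cut} hold. Fix integers $k_1,k_2\ge0$ and $x_1,x_2>0$ with $\La^{k_1}x_1+\La^{k_2}x_2<1$. If $P_1,P_2$ are disjoint sets of vertices with total degrees at most $n^{x_1}$ and $n^{x_2}$, then whp no path of at most $k_1+k_2+1$ unexplored edges joins them.
\end{lemma}

\begin{proof}
While fewer than $\ell_n/2$ half-edges are paired, a pairing hits any given half-edge with conditional probability at most $3/\ell_n$. The degree $d$ of the vertex that is hit then has conditional moment $\Ev[d^\beta]\le3\sum_wd_w^{1+\beta}/\ell_n\le n^{o(1)}$. By subadditivity of $x\mapsto x^\beta$ and Markov's inequality, pairing $n^x$ half-edges with $x<1$ whp reaches vertices of total degree at most $n^{\La x+o(1)}$.

Grow the ball of radius $k_1$ around $P_1$ along unexplored edges. Whp its total degree is at most $n^{\La^{k_1}x_1+o(1)}$. This also bounds the number of pairings made, so whp the ball misses $P_2$. Then grow the ball of radius $k_2+1$ around $P_2$, stopping if it hits the first ball. Whp this takes at most $n^{\La^{k_2}x_2+o(1)}$ pairings. The probability that one of them hits the first ball is at most $n^{\La^{k_1}x_1+\La^{k_2}x_2-1+o(1)}\to0$.
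\end{proof}

\section{Upper and lower bounds on distances}\label{s:proof}
Fix an integer $c_0$ with $\La^{c+2-c_0}\le\delta$, and put $R=K_n-c_0$. Run Dijkstra's algorithm from $u$ and from $v$ until $w_R^{(1)}$ and $w_R^{(2)}$ are selected. By Lemma \ref{l:dijkstra}, whp the discovered vertices have total degree at most $\exp(\La^{R+c+2})\le n^\delta$, so Lemma \ref{l:couple} applies.

We will also apply Lemma \ref{l:connect} to these explorations stopped at earlier levels. Its conclusion is a property of the weighted graph that holds whp, so it remains available when the exploration is continued. Since $d_L\le d_L^e$, we prove upper bounds for $d_L^e$ and lower bounds for $d_L$.

\subsection{Tightness and convergence}
\begin{proposition}[Reduction to the trees]\label{p:reduce}
There is an integer $c_1\ge c$ such that whp
\begin{equation}\label{e:reduce}
T_R^{(1)}+T_R^{(2)}\le d_L(u,v)\le d_L^e(u,v)\le T_R^{(1)}+T_R^{(2)}+Cg_{R-c_1}.
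\end{equation}
\end{proposition}

\begin{proof}
A path from $u$ to $v$ has an initial segment that ends at its first vertex in $\partial_R^{(1)}$, and a final segment that starts at its last vertex in $\partial_R^{(2)}$. These segments are disjoint, which gives the lower bound.

The vertices $w_R^{(1)},w_R^{(2)}$ have at least $n^x$ unpaired half-edges, where $x=\beta^{c_0+1}$. Apply Lemma \ref{l:connect} with $y_1=y_2\in(1/2,\alpha)$ and $k_1=k_2=c_0+1$. For large enough $c_1$ we have $\eta\log n\ge\La^{R-c_1}$, so each edge of the connecting path has weight at most $g_{R-c_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:tree}, the sequence $T_m-A_m$ is almost surely bounded, and it converges if $b=0$. Also $A_{K_n}-A_R\to c_0b$ and $g_{R-c_1}\to b$. Both assertions now follow from \eqref{e:reduce}.
\end{proof}

\subsection{Weights bounded away from zero}
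\begin{proof}[Proof of Theorem \ref{t:periodic}(i)]
The set of $\phi$-admissible pairs is open and $\Psi$ is non-decreasing, so the infimum in \eqref{e:Y} may be restricted to rational pairs. It is finite, because both coordinates of an admissible pair exceed $\phi-\log_\La(1+\La)$. We write $K=K_n$ and let $\phi_n\to\phi$.

\emph{Upper bound.} Fix a $\phi$-admissible pair $(\sigma_1,\sigma_2)$, and a second one with $\sigma_i'<\sigma_i$. For small $\ve>0$, the numbers
\[
y_i=(1+\ve)\La^{\sigma_i'}/(\La^{\sigma_1'}+\La^{\sigma_2'})
\]
satisfy $y_1+y_2>1$, $y_i<1/(1+\beta)$ and $y_i<\La^{\sigma_i'-\phi}$. Take an integer $k\ge1$ with $\sigma_i'-k\le-c_0$ for $i=1,2$. The vertex $w^{(i)}_{K+\sigma_i'-k}$ has forward degree at least $n^{\La^{\sigma_i'-k-\phi_n}}$. By Assumption \ref{a:cut} and Lemma \ref{l:connect}, whp these two vertices are joined by $2k+1$ edges, each of weight $b+o(1)$. By \eqref{e:limsup},
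\[
d_L^e(u,v)-2A_K\le\sum_{i=1,2}\Psi^{(i)}(\sigma_i-k)+(2k+1)b+\oP=b+\sum_{i=1,2}\Psi^{(i)}(\sigma_i)+\oP.
\]
The infimum over rational pairs is approximated in probability by minima over finite sets. Hence $d_L^e(u,v)-2A_K\le Y_\phi+\oP$.

\emph{Lower bound.} Fix $\ve>0$ with $1/\ve\in\mathbb N$, and let $S=\{-c_0,-c_0+\ve,\ldots,-c_0+c\}$. For $p\in\partial_R^{(i)}$, let $\sigma(p)$ be the largest $\sigma\in S$ such that the tree distance from the root to $p$ is at least $T^{(i)}_{K+\sigma}$. Let $P_i(\sigma)=\{p\in\partial_R^{(i)}:\sigma(p)=\sigma\}$. If $\sigma<\max S$, then $P_i(\sigma)\subseteq\cO^{(i)}_{K+\sigma+\ve}$. Using \eqref{e:Nt} in this case and Lemma \ref{l:dijkstra}(b) for $\sigma=\max S$, we see that whp $P_i(\sigma)$ has total degree at most $n^{x(\sigma)}$, where
\[
x(\sigma)=\La^{\sigma+2\ve-\phi}<1/2.
\]
Given the exploration, these sets are independent of the remaining matching, so Lemma \ref{l:separate} applies to them.

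Take any path from $u$ to $v$. Let $o_1$ be its last vertex in $\cO_R^{(1)}$, and let $o_2$ be its first vertex in $\cO_R^{(2)}$ after $o_1$. Let $p_1\in\partial_R^{(1)}$ be the successor of $o_1$ and $p_2\in\partial_R^{(2)}$ the predecessor of $o_2$. Put $\sigma_i=\sigma(p_i)$. The part of the path up to $o_1$ weighs at least the tree distance of $o_1$, since leaving $\cO_R^{(1)}$ already costs $T_R^{(1)}$. The same holds for $o_2$. The part between $p_1$ and $p_2$ consists of $k\ge1$ unexplored edges. So the weight of the path is at least
\begin{equation}\label{e:lowpath}
T^{(1)}_{K+\sigma_1}+T^{(2)}_{K+\sigma_2}+kb\ge2A_K+\Psi^{(1)}(\sigma_1)+\Psi^{(2)}(\sigma_2)+kb-\oP,
\end{equation}
where the error is uniform over paths because $S$ is finite.

Finitely many applications of Lemma \ref{l:separate} show that whp, for every path,
\[
\La^{k_1}x(\sigma_1)+\La^{k_2}x(\sigma_2)\ge1\qquad\text{whenever }k_1,k_2\ge0,\ k_1+k_2=k-1.
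\]
Choose $k_1,k_2$ to minimize this sum. If $\sigma_1+k_1>\sigma_2+k_2+1$, then $\La^{k_1}x(\sigma_1)>1/2$, so $k_1\ge1$, and moving one unit from $k_1$ to $k_2$ would decrease the sum. By symmetry, $\sigma_1+k_1$ and $\sigma_2+k_2$ differ by at most $1$. After slightly lowering the larger of them, they form a $(\phi-3\ve)$-admissible pair. As $\Psi(\sigma_i+k_i)=\Psi(\sigma_i)+k_ib$, we conclude from \eqref{e:lowpath} that
\[
d_L(u,v)-2A_K\ge Y_{\phi-3\ve}-\oP.
\]
Finally, $Y_\phi$ is non-decreasing in $\phi$. Thus $Y_{\phi-3\ve}\to Y_\phi$ almost surely as $\ve\to0$ whenever $\phi$ is a continuity point of the monotone function $\phi\mapsto\Ev[\arctan Y_\phi]$. This excludes only countably many $\phi$.
\end{proof}

For part (ii) we show that $\phi$ can be read off from the lower tail of $Y_\phi$.

\begin{lemma}[Lower tail of the limit]\label{l:tail}
Let $b>0$, $\phi\in[0,1]$ and $y\in(b,2b)$. Then, as $k\to\infty$,
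\[
-\log\Pv(Y_\phi\le y-2A_k)=(1+o(1))\La^{k+\phi}.
\]
\end{lemma}

\begin{proof}
Suppose that $\xi^{(1)}+\xi^{(2)}\le\La^{k+\phi}$. Let $(\sigma_1,\sigma_2)$ be $\phi$-admissible, and put $j_i=\lceil\sigma_i-\log_\La\xi^{(i)}\rceil$, so that $\xi^{(i)}\ge\La^{\sigma_i-j_i}$. If $j_1+j_2\le-2k$, then with $j=-j_1-k$ we would have
\[
\xi^{(1)}+\xi^{(2)}\ge\La^k(\La^{\sigma_1+j}+\La^{\sigma_2-j})\ge\La^k(\La^{\sigma_1}+\La^{\sigma_2})>\La^{k+\phi}.
\]
The middle inequality holds because $|\sigma_1-\sigma_2+2j|\ge|\sigma_1-\sigma_2|$ for every integer $j$. Hence $j_1+j_2\ge1-2k$. Applying \eqref{e:psilow} with $r=k+1+\lceil\log_\La2\rceil$ gives $\Psi^{(i)}(\sigma_i)\ge b(j_i+k)-A_k-o(1)$, with a deterministic error. So $Y_\phi\ge2b-2A_k-o(1)$, which exceeds $y-2A_k$ for large $k$. By Lemma \ref{l:budget} and $\Ev[D]<\infty$, we have $\Ev[\e^{(1-\ve)\xi}]<\infty$ for every $\ve>0$. Therefore
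\[
\Pv(Y_\phi\le y-2A_k)\le\Pv(\xi^{(1)}+\xi^{(2)}>\La^{k+\phi})\le\exp\{-(1-o(1))\La^{k+\phi}\}.
\]

Conversely, fix $0<\ve<(y-b)/3$ and define $\sigma$ by $2\La^\sigma=\La^{\phi+2\ve}$. Require in each tree that the first child of the root is $(k+1+\sigma)$-large and that its edge has weight at most $b+\ve$. By \eqref{e:B}, this has probability $\exp\{-(1+o(1))\La^{k+\phi+2\ve}\}$. Given this event, Lemma \ref{l:greedy} shows that with probability $1-o(1)$ both trees satisfy
\[
\Psi^{(i)}(\sigma-\ve)\le b+\ve-A_{k+1}+o(1)=\ve-A_k+o(1).
\]
The pair $(\sigma-\ve,\sigma-\ve)$ is $\phi$-admissible, so $Y_\phi\le y-2A_k$ for large $k$. Letting $\ve\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:periodic}(ii)]
Suppose that $d_L(u,v)-a_n$ converges in distribution to $X$. Every $\phi\in[0,1]$ is a limit point of $(\phi_n)$. By part (i) and convergence of types, for uncountably many $\phi$ the variable $Y_\phi$ has the law of $X+s(\phi)$, for some constant $s(\phi)$. Two of these values, $\phi\ne\phi'$, satisfy $|s(\phi)-s(\phi')|<b$. Choose $y,y'\in(b,2b)$ with $y-s(\phi)=y'-s(\phi')$. Then $\Pv(Y_\phi\le y-2A_k)=\Pv(Y_{\phi'}\le y'-2A_k)$ for all $k$, contradicting Lemma \ref{l:tail}.
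\end{proof}

\subsection{The hopcount}
\begin{proof}[Proof of Theorem \ref{t:hop}]
In all three cases every $g_k$ is positive. Fix $r_0\ge c_1$, and work on the event that Lemma \ref{l:dijkstra}(a)--(d) hold in both trees for all $r\ge r_0$. Its probability tends to one as $r_0\to\infty$. The constants $C$, $\ve_0$ and $\ve_1$ below do not depend on $r_0$.

\emph{Step 1: the two ends of an optimal path.} Enlarge both explorations by opening, for each integer $r\in[r_0,R]$, all vertices at most $R-r$ generations below $\partial_r$. By \eqref{e:Nt} and (b), whp the discovered vertices still have total degree at most $\exp(\La^{R+c+2})\le n^\delta$. So Lemma \ref{l:couple} applies.

Take an optimal path, and let $\pi$ be its initial segment from $u$ up to the first unopened vertex. This is a descending path in $\cT^{(1)}$, and we drop the superscript. It is disjoint from the corresponding segment at $v$, to which everything below also applies. Let $h_r$ be the number of edges of $\pi$ up to its vertex in $\partial_r$. At least $R-r$ edges of $\pi$ follow that vertex. Hence
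\begin{equation}\label{e:hoplow}
d_H(u,v)\ge(h_r+R-r)+(R-r_0)\qquad\text{for all }r\in[r_0,R].
\end{equation}
Taking $r=r_0$ gives the lower bound in (i).

The segment at $v$ weighs at least $T_R^{(2)}$. So by \eqref{e:reduce}, $\pi$ weighs at most $T_R+Cg_{R-c_1}$. Together with (d) and \eqref{e:Afacts}, this shows that
\begin{equation}\label{e:efficient}
\text{the part of $\pi$ after $\partial_r$ weighs at most }A(r+c,R)+Cg_{r-c_1}.
\end{equation}

\emph{Step 2: the upper bound.} Assume that $\inf_kg_{k+1}/g_k>0$, which is automatic if $b>0$. Cut $[r_0,R]$ into consecutive blocks $[r,m]$, where $m$ is the first integer with $g_m\le g_r/2$, or $m=R$ for the last block. There are at most $1+\log_2(g_0/g_R)$ blocks, and each satisfies $g_{r-c}\le Cg_{m+c}$.

In such a block, consider the edges of $\pi$ numbered $h_r+1,\ldots,h_m-1$, if there are any. They lead from $\partial_r$ to a vertex of $\cO_m$. By (d), their total weight is at most
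\[
T_m-T_r\le A(r,m)+Cg_{r-c}.
\]
Suppose that there are more than $(m-r-c)_+$ of them. By (c), Lemma \ref{l:code}(i) and \eqref{e:Afacts}, the first $(m-r-c)_+$ weigh at least $A(r,m)-Cg_r$. By (a), each further edge weighs at least $g_{m+c}$. Thus there are at most $C$ further edges, and in all cases $h_m-h_r\le m-r+C$. Summing over the blocks gives
\[
h_R\le|\cO_{r_0}|+R+C\big(1+\log(g_0/g_R)\big).
\]
Here $|\cO_{r_0}|$ is finite and its law does not depend on $n$.

By \eqref{e:reduce}, the part of the optimal path between its first vertex in $\partial_R^{(1)}$ and its last vertex in $\partial_R^{(2)}$ weighs at most $Cg_{R-c_1}$. Whp all marks in the graph are at most $2\log n$, so every edge weighs at least $G(2\log n)\ge g_{R-c_1}/C$. Hence this part has at most $C$ edges. This proves the upper bounds in (i) and (iii).

\emph{Step 3: the lower bound when $b=0$.} Now $\rho_r=g_r$. For a fixed $M\ge2$, call $r$ \emph{flat} if $g_{r-c_1}\le Mg_{r+c}$. In case (iii), choose $M$ so that every $r\ge c_1$ is flat. In case (ii), take $M=2$. There are then infinitely many flat $r$, since otherwise $(g_k)$ would be summable. Let $r_1$ be the first flat integer that is at least $r_0$, and let $r_{i+1}$ be the first flat integer with $g_{r_{i+1}+c}\le g_{r_i+c}/2$.

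Let $\nu_j^*$ be the position on $\pi$ of the first edge whose mark exceeds $\La^{j-1}$, with $\nu_j^*=\infty$ if there is none. Put
\[
U(r)=\sum_{r+c<j\le R}\beta^{\nu_j^*-j}.
\]
Fix $r=r_i$ and $r'=r_{i+1}$ with $r'+c\le R$. By (a), $\nu_j^*>h_r$ for $j>r+c$. By (c), Lemma \ref{l:code}(i) applies to the $R-r-c$ edges of $\pi$ that follow $\partial_r$, when they are indexed by $r+c+1,\ldots,R$. In that lemma
\[
\nu_j=\min\{\nu_j^*-h_r+r+c,\ R+1\},
\]
so its first assertion gives
\begin{equation}\label{e:Uup}
U(r)\le C_1\beta^{h_r-r-c}.
\end{equation}

Next compare \eqref{e:code} for $J=(r+c,r'+c]$ with \eqref{e:efficient}, and divide by $g_{r+c}$. Since $r$ is flat and $\sum_{j\in J}\Delta_j\ge g_{r+c}/2$, we obtain
\[
\frac12\log_\La\mu\le CM+\frac{C_1}\lambda+\frac\mu\lambda\sum_{j\in J}\beta^{\nu_j-j}\qquad\text{for every }\mu\ge1.
\]
A large constant $\mu$ yields $\sum_{j\in J}\beta^{\nu_j-j}\ge2\ve_0$ for some constant $\ve_0\in(0,1)$. If $r'\le R-C$ with $C$ large, the terms with $\nu_j=R+1$ contribute at most $\ve_0$ to this sum. In that case, by \eqref{e:Uup},
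\[
U(r)-U(r')\ge\ve_0\beta^{h_r-r-c}\ge(\ve_0/C_1)\,U(r).
\]
Let $l$ be the largest index with $r_{l+1}\le R-C$. Iterating the last display gives
\[
\ve_0\beta^{h_{r_l}-r_l-c}\le U(r_l)\le(1-\ve_0/C_1)^{l-1}C_1\beta^{-r_1-c}.
\]
So $h_{r_l}-r_l\ge\ve_1l-r_1-C$ for some constant $\ve_1>0$, and \eqref{e:hoplow} becomes
\[
d_H(u,v)-2K_n\ge\ve_1l-r_0-r_1-C.
\]
As $l\to\infty$ with $n$, this proves (ii). In case (iii) the ratios $g_{r_i+c}/g_{r_{i+1}+c}$ are bounded, so $l\ge C^{-1}\log(1/g_{K_n})$ for large $n$. This gives the lower bound in (iii). Its final assertion follows because $K_n$ takes every large integer value.
\end{proof}

\subsection{Erased configuration model}
\begin{proof}[Proof of Theorem \ref{t:erased}]
In Proposition \ref{p:reduce} and in the proof of Theorem \ref{t:periodic}(i), the upper bounds were proved for $d_L^e$ and the lower bounds for $d_L\le d_L^e$. All statements on weighted distances therefore hold in both models. The proof of Theorem \ref{t:hop} uses only that the path under consideration is a self-avoiding path of the multigraph whose weight satisfies the upper bound in \eqref{e:reduce}. An optimal path of the erased graph has this property.
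\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} E.~Adriaans and J.~Komj\'athy. Weighted distances in scale-free configuration models. \emph{J. Stat. Phys.} 173, 2018. arXiv:1709.09481.

\bibitem{ADGO} O.~Amini, L.~Devroye, S.~Griffiths and N.~Olver. On explosions in heavy-tailed branching random walks. \emph{Ann. Probab.} 41(3B):1864--1899, 2013.

\bibitem{BHK17} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. Nonuniversality of weighted random graphs with infinite variance degree. \emph{J. Appl. Probab.} 54(1):146--164, 2017.

\bibitem{BHK19} E.~Baroni, R.~van der Hofstad and J.~Komj\'athy. Tight fluctuations of weight-distances in random graphs with infinite-variance degrees. \emph{J. Stat. Phys.} 174, 2019. arXiv:1609.07269.

\bibitem{BHH10} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. First passage percolation on random graphs with finite mean degrees. \emph{Ann. Appl. Probab.} 20(5):1907--1965, 2010.

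\bibitem{BHH17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45(4):2568--2630, 2017.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem{D} P.~L. Davies. The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.} 15(3):466--480, 1978.

\bibitem{HW} J.~M. Hammersley and D.~J.~A. Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli 1713, Bayes 1763, Laplace 1813}, pages 61--110. Springer, 1965.

\bibitem{HHZ} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron. J. Probab.} 12:703--766, 2007.

\bibitem{HK} R.~van der Hofstad and J.~Komj\'athy. When is a scale-free graph ultra-small? \emph{J. Stat. Phys.} 169(2):223--264, 2017.

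\bibitem{JK20} J.~Jorritsma and J.~Komj\'athy. Weighted distances in scale-free preferential attachment models. \emph{Random Structures Algorithms} 57, 2020. arXiv:1907.01907.

\bibitem{JK22} J.~Jorritsma and J.~Komj\'athy. Distance evolutions in growing preferential attachment graphs. \emph{Ann. Appl. Probab.} 32, 2022. arXiv:2003.08856.

\bibitem{RN} H.~Reittu and I.~Norros. On the power-law random graph model of massive data networks. \emph{Perform. Eval.} 55(1--2):3--23, 2004.
\end{thebibliography}
\end{document}
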